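\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\w}[1]{\mathtt{#1}}
\newcommand{\bw}{\mathbf w}
\newcommand{\br}{\mathbf r}
\newcommand{\bp}{\mathbf p}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\ce}{ce}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Few palindromes and small critical exponent\\ in binary words: a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'akov\'a, Ochem, and Opo\v{c}ensk\'a found the least critical exponent of an infinite binary word with at most $p$ palindromes, for every $p$.
We give an elementary proof of their theorem, optimality included, that needs no computer.
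Palindromes are counted on the sequence of run lengths.
Five of the seven extremal words come directly from the Thue--Morse word, and one short induction handles the other two.
\end{abstract}

\section{Introduction}

The fewer palindromes an infinite binary word has, the larger the repetitions it must contain.
Throughout, palindromes are counted without multiplicity, and the empty word counts.
Fici and Zamboni~\cite{FZ} proved that an aperiodic binary word has at least 11 palindromes, and Fleischer and Shallit~\cite{FS} described the words with few palindromes by automata.
Dvo\v{r}\'akov\'a, Ochem, and Opo\v{c}ensk\'a~\cite[Theorem~1]{DOO} determined the whole trade-off, shown in Table~\ref{tab:main}.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$p$ & 9--10 & 11 & 12 & 13--14 & 15--17 & 18--19 & 20--24 & $\ge25$\\
\hline
$\beta$ & $\infty$ & $\frac{10}3$ & $\frac{23}7$ & $3$ & $\frac83$ & $\frac{28}{11}$ & $\frac52$ & $\frac73$\\
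\hline
\end{tabular}
\caption{The least critical exponent $\beta$ with at most $p$ palindromes, $p$ finite.}\label{tab:main}
\end{table}

In~\cite{DOO}, the lower bounds come from backtracking, and five upper bounds come from exhaustive checks on uniform morphisms of length up to 45.
The other two upper bounds concern words $\mu(\bp)$ and $\nu(\bp)$.
They rest on a classification of bispecial factors and return words, followed by estimates with the complex roots of a cubic.
Ollinger and Shallit~\cite{OS} gave a second proof for $\nu(\bp)$ with the theorem prover Walnut.

We replace all three parts.
For the lower bounds, we view the sequence of run lengths as $\cdots22112211\cdots$ with defects, each of which costs some palindromes.
A small budget leaves only concatenations of two similar blocks, and these contain cubes.
For five upper bounds, it is enough to measure the common prefix and suffix of two short words.
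For $\mu(\bp)$ and $\nu(\bp)$, we reduce to two integer inequalities proved by induction.

Several ingredients are borrowed.
The words $\mu(\bp)$ and $\nu(\bp)$ are those of~\cite{DOO}, and $\bp$ was studied in~\cite{CORS}.
Our morphisms for 13 and 15 palindromes are conjugates of those in~\cite{DOO}.
Our blocks for 11, 12, and 25 palindromes were extracted from the long morphisms there, and the blocks for 11 already underlie the example in~\cite{FZ}.
Following a repetition through preimages is a standard method, see Krieger~\cite{Kr}, and our recurrences~\eqref{eq:rec} are a numerical form of the rules for special factors in~\cite{CA,DOO}.
The argument for the lower bound $\frac73$ is that of Karhum\"aki and Shallit~\cite{KS}.
The separate results of~\cite{DOO} on the number and structure of the extremal words are neither used nor reproved.

\section{Preliminaries}

A factor of length $N$ with period $P$ is a \emph{repetition} of \emph{exponent} $N/P$.
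The \emph{critical exponent} $\ce(\bw)$ is the supremum of the exponents in $\bw$.
A word is \emph{$\beta$-free} if all its exponents are less than $\beta$, and \emph{$\beta^+$-free} if they are at most $\beta$.
We work with bi-infinite words and use two classical facts.
\begin{itemize}
\item The bi-infinite Thue--Morse word $\bt$ is $2^+$-free~\cite{Thue}.
\item For every infinite word there is a uniformly recurrent bi-infinite word all of whose factors occur in it~\cite{Fu}.
\end{itemize}

\paragraph{Cuts.}
A \emph{cut} is a place between two letters.
For two cuts at distance $P$, let $\lambda$ be the length of the longest common suffix of the words to their left, and $\rho$ that of the longest common prefix of the words to their right.
Their \emph{overlap} is $\lambda+\rho$.
Sliding both cuts over a common letter preserves their distance and overlap.
If $\bw$ is divided into blocks, a \emph{marker} $u\bullet v$ is a word $uv$ whose every occurrence has a block boundary at the dot.

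\begin{lemma}\label{lem:marker}
If a repetition of period $P$ and length $N\ge2P+k-1$ contains a marker of length $k$, then it contains two copies of it at distance $P$.
The corresponding block boundaries have overlap at least $N-P$.
\end{lemma}
\begin{proof}
At least $P$ letters of the repetition lie on one side of the marker. Shift the marker by $P$ to that side.
\end{proof}

\paragraph{Run lengths.}
Let $\bw$ be a binary word with bounded runs, and let $\br=(r_i)$ be its sequence of run lengths.
We write $\|v\|$ for the sum of the entries of $v$.
If a factor $v$ of $\br$ is a prefix of $y^\omega$, where $|y|$ is even and $|v|\ge|y|$, then $\bw$ contains a repetition of exponent
\begin{equation}\label{eq:rep}
(\|v\|+2)/\|y\|.
\end{equation}
It consists of the runs of $v$ and one more letter on each side.

Let $I_0$ and $I_1$ be the sets of lengths of the runs of $\w0$ and of $\w1$.
The \emph{basic} palindromes are $\varepsilon$ and those of the forms $\w0^i$, $\w1^i$, $\w{10}^i\w1$, $\w{01}^i\w0$ with $i\ge1$. Their number is
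\begin{equation}\label{eq:basic}
B=1+\max I_0+\max I_1+|I_0|+|I_1|.
\end{equation}
The others are \emph{extra}.
An extra palindrome extends a central run by at least two letters on each side.
Put $r'_i=\min(r_i,2)$.
The $i$-th run is the centre of an extra palindrome if and only if $r'_{i-1}=r'_{i+1}$.
Such a palindrome determines the letter of the run and the triple $r'_{i-1}r'_ir'_{i+1}$.

The \emph{arm} of position $i$ is the longest word $u$ such that $u^Rr'_iu$ occurs in $\br'$ with centre $i$, where $u^R$ is the reverse of $u$.
The \emph{cost} of $i$ is $\|u\|$.
If $\br=\br'$, the longest palindrome centred at the $i$-th run extends it by $\|u\|+1$ letters on each side.
So the cost is then the number of extra palindromes with this centre.

\paragraph{Segments.}
A \emph{segment} is a maximal factor $1^k$ or $2^k$ of $\br'$. It is \emph{odd} if $k$ is odd. We name five segments:
\[
A=2,\qquad C=222,\qquad D=1,\qquad E=111,\qquad Q=2222.
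\]
The end positions of a segment of length at least 2 cost nothing.
The two inner positions of a $Q$ have arm $2$ and are runs of different letters.
The arm and cost of an odd segment are those of its middle position, and its \emph{sign} is the parity of its first position.
Consecutive odd segments have opposite signs.
A \emph{type} is one of $A,C,D,E$ together with a sign, and its cost is the largest cost of its occurrences.
Different types give different extra palindromes.

\paragraph{The word $\bp$.}
Let $\varphi$, $h_\nu$, $h_\mu$ be the following morphisms.
\[
\begin{array}{c|lll}
 &\w0&\w1&\w2\\ \hline
\varphi&\w{01}&\w{21}&\w0\\
h_\nu&\w{1100}&\w{100}&\w{110}\\
h_\mu&\w{0110011001}&\w{01001}&\w{011001}
\end{array}
\]
Let $\bp=\varphi(\bp)$ be the bi-infinite limit of $\varphi^n(\w1)\cdot\varphi^n(\w0)$.
In the notation of~\cite{DOO}, $h_\mu=\mu\varphi$ and $h_\nu$ is conjugate to $\nu\varphi$, so we write $\mu(\bp)=h_\mu(\bp)$ and $\nu(\bp)=h_\nu(\bp)$.
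The form of $\varphi$ shows that $\bp$ avoids $\w{11}$ and that every $\w2$ is followed by $\w1$.
Hence $\bp$ avoids $\w{00}$, and therefore also $\w{0101}=\varphi(\w{00})$.

\section{Fewest palindromes and least critical exponent}

\subsection{General result}

\begin{theorem}[\cite{DOO}]\label{thm:main}
For each pair $(p,\beta)$ among
\[
(11,\tfrac{10}3),\quad(12,\tfrac{23}7),\quad(13,3),\quad(15,\tfrac83),\quad(18,\tfrac{28}{11}),\quad(20,\tfrac52),\quad(25,\tfrac73),
\]
some infinite binary $\beta^+$-free word has exactly $p$ palindromes.
The list is optimal: if an infinite binary word has $p'<\infty$ palindromes and critical exponent $\beta'<\infty$, then $p'\ge p$ and $\beta'\ge\beta$ for one of these pairs.
\end{theorem}
\begin{proof}
Propositions~\ref{prop:tm} and~\ref{prop:count} and Theorem~\ref{thm:munu} give $\beta^+$-free words with at most $p$ palindromes.
Optimality follows from Propositions~\ref{prop:12}, \ref{prop:cube}, \ref{prop:83}, \ref{prop:52}, and~\ref{prop:73}.
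It implies in turn that our words have exactly $p$ palindromes.
\end{proof}

\subsection{Thue--Morse cases}

\begin{proposition}\label{prop:tm}
For $(p,\beta)=(11,\frac{10}3)$, $(12,\frac{23}7)$, $(13,3)$, $(15,\frac83)$, $(25,\frac73)$, some infinite binary $\beta^+$-free word has at most $p$ palindromes.
\end{proposition}
\begin{proof}
For the first four pairs take $\bw=h(\bt)$, with $h$ as follows.
\[
\begin{array}{c|ll|l|l|c}
p&h(\w0)&h(\w1)&\text{marker}&\text{maximal factors without it}&e\\ \hline
11&\w{001011}&\w{0010111}&\bullet\w{00}&\w{010110},\ \w{0101110}&6+2\\
12&\w{0001011}&\w{00010111}&\bullet\w{000}&\w{00101100},\ \w{001011100}&7+2\\
13&\w{0101100}&\w{0101110}&\bullet\w{010}&\w{10110001},\ \w{10111001}&5+1\\
15&\w{100}&\w{110}&\w0\bullet\w1&\w{100},\ \w{110}&1+1
\end{array}
\]
Here $e$ is the value of $\rho$ for two boundaries followed by different blocks, plus the value of $\lambda$ for two boundaries preceded by different blocks.

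Two cuts of $\bt$ at distance $m$ have overlap at most $m$.
So two block boundaries of $\bw$ at distance $P$ have overlap at most $P+e$.
By the table, a repetition of exponent greater than $\beta$ contains a marker, and it is long enough for Lemma~\ref{lem:marker}.
Its exponent is thus at most $2+e/P\le2+e/|h(\w0)|\le\beta$, a contradiction.

In the first three words all segments have length 2.
There are no extra palindromes, and~\eqref{eq:basic} gives 11, 12, and 13.
In the fourth, $\br$ is the Thue--Morse word over $\{1,2\}$.
It is $2^+$-free, and it avoids $11211$ and $22122$ because it is a concatenation of $12$ and $21$.
So its odd segments are $A$ with arm $1$ and $D$ with arm $2$, giving at most $9+2(1+2)=15$ palindromes.

For $(25,\frac73)$, let $\br$ be the image of $\bt$ under
\[
\w0\mapsto222\,1\,22\,1\,22\,11,\qquad \w1\mapsto22\,1\,22\,1\,222\,11.
\]
Every $C$ has arm $21$ and every $D$ has arm $22$ or $221$, giving at most $9+2(3+5)=25$ palindromes.
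The blocks of $\bw$ have length 18, and $\w{010}\bullet\w1$ and $\w{101}\bullet\w0$ are markers.
Up to reversal and complement, the only maximal factor without a marker is $\w{10110011011001001101}$, which is $\frac73^+$-free.

So a repetition of exponent greater than $\frac73$ contains a marker.
Its period $P$ is at least 6, as otherwise it would contain $\w{01010}$ or $\w{10101}$.
Lemma~\ref{lem:marker} now gives two boundaries at distance $P$ followed by the same letter.
Each block has 11 runs, so an even number of blocks lie between them, and $P\ge36$.
The argument above applies with $e=5+7$ and bounds the exponent by $2+\frac{12}{36}=\frac73$, a contradiction.
\end{proof}

\subsection{The two remaining cases}

\begin{proposition}\label{prop:count}
The word $\mu(\bp)$ has at most $18$ palindromes, and $\nu(\bp)$ has at most $20$.
\end{proposition}
\begin{proof}
For $\mu(\bp)$, the sequence $\br$ is the image of $\bp$ under $\w0\mapsto122221$, $\w1\mapsto1121$, $\w2\mapsto1221$.
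These images have even length, and $\bp$ avoids $\w{11}$.
So odd segments occur only in $221\cdot1121\cdot122$, with fixed signs.
There $E$ has arm $12$ and $A$ has arm $11$.
With the two inner positions of $Q$, we get at most $9+3+2+4=18$ palindromes.

The word $\bp$ is a concatenation of $\w{10}$, $\w{12}$, $\w{102}$.
So for $\nu(\bp)$ the sequence $\br$ is a concatenation of $1222$, $1221$, $122221$.
The block $1222$ never follows itself, since $\bp$ avoids $\w{0101}$.
The odd segments are therefore $C$ with arm $21$ and $D$ with arm $22$ or $222$, with fixed signs.
One inner position of $Q$ repeats palindromes of $C$, so we get at most $9+3+6+2=20$.
\end{proof}

\subsection{Optimality}

In this subsection $\bw$ is a binary word with finite critical exponent.
We may assume that it is bi-infinite and uniformly recurrent.
Then $\bw$ is not periodic, and every factor of $\br$ recurs in both directions at positions of the same parity.

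\begin{lemma}\label{lem:two}
Let $\bw$ be a concatenation of two words $X$ and $Y$ with a common prefix $\pi$ and a common suffix $\sigma$, and let $e=|\pi|+|\sigma|$.
Then $\bw$ contains a repetition of exponent at least
\[
\min\left(2+\frac e{|X|},\ 3+\frac e{|XYY|}\right).
\]
If instead $\br$ is such a concatenation, with $|X|$ and $|Y|$ even, the same holds with sums in place of lengths and $e=\|\pi\|+\|\sigma\|+2$.
In particular, if $Y$ is obtained by inserting a word into $X$, then $\bw$ contains a cube.
\end{lemma}
\begin{proof}
If the sequence of blocks contains neither $XX$ nor $YYY$, it is a concatenation of $XY$ and $XYY$.
One of these follows itself, since $\bw$ is not periodic.
This gives $XY\cdot XY\cdot XY$ or $Y\cdot XYY\cdot XYY\cdot XY=(YXY)^3$.
Each of these four powers extends with the same period by $\sigma$ on the left and $\pi$ on the right.
For $\br$, apply~\eqref{eq:rep}. For the last claim, take $X=\pi\sigma$.
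\end{proof}

We also use the following \emph{parity rule}.
If we delete disjoint pairs of consecutive odd segments, the signs of the remaining ones still alternate.
If none remains, all pairs begin with the same sign.
In particular, if there are only two types $T,U$ and all odd segments are paired, then up to reversal every pair reads $TU$.

\subsubsection{Words with at most 12 palindromes}

\begin{proposition}\label{prop:12}
The word $\bw$ has at least $11$ palindromes.
If it has $11$, then $\ce(\bw)\ge\frac{10}3$. If it has $12$, then $\ce(\bw)\ge\frac{23}7$.
\end{proposition}
\begin{proof}
Assume that $\bw$ has at most 12 palindromes.

Suppose that $I_1=\{k\}$.
The lengths of the runs of $\w0$ form a recurrent non-periodic sequence.
It has at least four non-empty palindromes: over two letters it contains some $ab^ia$ and $ba^jb$, and over three letters some $aa$ or $aba$.
Each gives a palindrome $u$ of $\bw$ bounded by full runs of $\w0$, and hence the palindromes $\w1u\w1$ and $\w{01}^ku\w1^k\w0$.
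With $\varepsilon,\w0,\w{00},\w1,\w{01}^k\w0$ this makes 13.
So $|I_0|,|I_1|\ge2$ and $B\ge9$.

Suppose that $1\notin I_1$.
Then $B\ge10$, and each $i\in I_0$ gives the extra palindrome $\w{110}^i\w{11}$.
So $|I_0|=|I_1|=2$ and there is no other extra palindrome.
But $r_{j-1}=r_{j+1}$ for some $j$, as $\bw$ is not periodic, and this gives a palindrome with five runs.
So $1\in I_1$, and likewise $1\in I_0$.

\emph{Case 1: all segments have length 2.}
Up to reversal and complement, $\bw$ is a concatenation of words $\w0^i\w{101}^j$ with $i,j\ge2$, where $j$ is not constant. Thus $B\ge11$.
We may assume $i,j\le3$, as otherwise $\ce(\bw)\ge4$.
By~\eqref{eq:basic}, $i$ is constant and $B=9+i$.
Lemma~\ref{lem:two} with $X=\w0^i\w{1011}$, $Y=X\w1$, and $e=|X|+2$ gives $\ce(\bw)\ge3+2/|X|$.
This is $\frac{10}3$ for $i=2$ and $\frac{23}7$ for $i=3$.

\emph{Case 2: some segment has another length.}
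Either a segment has length at least 4, or types of both signs occur.
Either way there are two extra palindromes.
So $\bw$ has at least 11 palindromes, and $B\le10$.
Up to complement, $I_0=\{1,2\}$ and $I_1=\{1,k\}$ with $k\in\{2,3\}$.
Odd-length palindromes of $\br'$ are then palindromes of $\br$, so costs are lower bounds for numbers of extra palindromes.
There are at most three extra palindromes, which excludes $2222$.
We show that $\ce(\bw)>\frac{10}3$, so by~\eqref{eq:rep} we may also exclude $11111$.

If no segment is odd, then $\br$ is a concatenation of $X$ and $X11$, where $X$ is $2k11$ or $k211$.
Lemma~\ref{lem:two} with $e=\|X\|+4$ gives the claim.

Otherwise types of both signs occur.
So each type costs at most 2, and $1111$ does not occur.
This excludes $C$ and $E$, whose arms begin with $21$ and $12$.
Every $A$ is adjacent to exactly one $D$, as otherwise its arm begins with $12$ or $112$.
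Every $D$ is adjacent to exactly one $A$, as otherwise its arm begins with $21$ or $22$.
Two types already cost 3, so there is no other type and $k=2$.
By the parity rule, up to reversal, $\br$ is a concatenation of $X=2211$ and $Y=221121$.
Lemma~\ref{lem:two} with $e=9$ gives the claim.
\end{proof}

\subsubsection{Cubefree words}

From now on $\bw$ is cubefree.
Then $\br=\br'$, and by~\eqref{eq:rep} it avoids $1111$, $22222$, $12121$, $21212$.
If the runs of one letter had constant length, those of the other would alternate, and $\bw$ would be periodic. So $B=9$.
Types of both signs occur, since by Lemma~\ref{lem:two} the sequence $\br$ is not a concatenation of $2211$ and $222211$.

Let $\Gamma$ be the sum of the costs of the types that occur.
If $Q$ occurs, add 2 to $\Gamma$ for each sign with which $C$ does not occur.
Then $\bw$ has at least $9+\Gamma$ palindromes.
When no $A$ is adjacent to a $D$, the costs are as in Table~\ref{tab:cost}.

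\begin{table}[htb]
\centering
\begin{tabular}{|c|l|l|c|}
\hline
segment & adjacent segments & arm begins with & cost\\ \hline
$A$ & exactly one $E$ & $11$ & $2$\\
 & otherwise & $112$ or $1112$ & $\ge4$\\ \hline
$E$ & exactly one $A$ & $12$ & $3$\\
 & otherwise & $122$ or $1211$ & $\ge5$\\ \hline
$C$ & exactly one $D$ & $21$ & $3$\\
 & $11$ and $E$ & $211$ & $4$\\
 & otherwise & $2112$, $21112$ or $2122$ & $\ge6$\\ \hline
$D$ & any & $22$ & $\ge4$\\
 & $22$ and $22$ & $221$ & $\ge5$\\
 & both in $\{C,Q\}$ & $222$ & $\ge6$\\ \hline
\end{tabular}
\caption{Costs when no $A$ is adjacent to a $D$.}\label{tab:cost}
\end{table}

\begin{proposition}\label{prop:cube}
A cubefree $\bw$ has at least $15$ palindromes.
\end{proposition}
\begin{proof}
Suppose that $\Gamma\le5$.
If no $A$ is adjacent to a $D$, then by Table~\ref{tab:cost} the only types are an $A$ of cost 2 and an $E$ of cost 3, and there is no $Q$.
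By the parity rule, up to reversal, $\br$ is a concatenation of $2211$ and $2211\,2111$.
Lemma~\ref{lem:two} gives a cube.

Otherwise an $A$ and a $D$ cost at least $1+2$, which excludes $C$, $E$, and $Q$.
An $A$ not adjacent to a $D$ would cost at least 4, which is too much.
As $\br$ avoids $21212$ and $12121$, the $A$'s lie in disjoint pairs $AD$ or $DA$.
Unpaired $D$'s would occur with both signs and cost at least $4+4$.
Pairs of both orders would give four types and $\Gamma\ge6$.
So, up to reversal, $\br$ is a concatenation of $2211$ and $2211\,21$, and Lemma~\ref{lem:two} gives a cube.
\end{proof}

\subsubsection{The exponents $\frac83$ and $\frac{28}{11}$}

From now on $\bw$ is $\frac83$-free.
By~\eqref{eq:rep}, $\br$ avoids the following words and their reversals:
\begin{equation}\label{eq:f83}
1212,\qquad(2211)^22,\qquad(1122)^211,\qquad(2111)^22.
\end{equation}
So no $A$ is adjacent to a $D$ or to two $E$'s.
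If $\bw$ is $\frac52$-free, then $\br$ also avoids
\begin{equation}\label{eq:f52}
111,\qquad2222,\qquad(2212)^22,\qquad(211211)^22.
\end{equation}
In that case $E$ and $Q$ do not occur, and no $C$ is adjacent to two $D$'s.

The \emph{link} of two consecutive odd segments is the word between them.
If $Q$ does not occur, links consist of alternating segments $11$ and $22$.
By~\eqref{eq:f83}, the link is then $11$ for $AC$ and $CC$, it is $1122$ for $AD$, and it is $22$ for $EE$.
Each other pair has a \emph{short} and a \emph{long} link, given in Table~\ref{tab:link}.
Reversing a pair reverses its links.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|l|l|}
\hline
$TU$ & short & long & two short links & two long links\\ \hline
$AA$ & $11$ & $112211$ & $112112$ & $1122112112$\\
$AE$ & $\varepsilon$ & $1122$ & impossible at $A$ & $11221112$, $12211211$\\
$CD$ & $\varepsilon$ & $1122$ & $2122$, $2221$ & $21122122$, $22112221$\\
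$CE$ & $\varepsilon$ & $1122$ & $21112$, $12221$ & $211221112$, $122112221$\\
$DD$ & $22$ & $221122$ & $22122$ & $221122122$\\
$DE$ & $22$ & $221122$ & $221112$, $122122$ & $2211221112$, $1221122122$\\ \hline
\end{tabular}
\caption{Links. The last two columns give the beginning of the arm of a $T$, and of a $U$, with two equal links, when $T$ and $U$ alternate.}\label{tab:link}
\end{table}

\begin{lemma}\label{lem:twotypes}
If there are exactly two types and no $Q$, then $\Gamma\ge11$.
If moreover $\bw$ is $\frac52$-free, then $\Gamma\ge16$.
\end{lemma}
\begin{proof}
The two types alternate and $\bw$ is not periodic, so they form a row of Table~\ref{tab:link}.
A segment with two long links costs at least 11, and at least 13 in the rows without $E$. In those rows the other type costs at least 3.

Suppose that no segment has two long links.
The links do not alternate, so segments with two short links recur.
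Between two successive such segments the links alternate, so the two have opposite signs.
Hence both types occur with two short links, and $\Gamma\ge14$.
If $\bw$ is $\frac52$-free, this is impossible for $CD$, and the rows $AA$ and $DD$ give $\Gamma\ge16$.
\end{proof}

\begin{proposition}\label{prop:83}
An $\frac83$-free $\bw$ has at least $18$ palindromes. A $\frac{28}{11}$-free $\bw$ has at least $20$.
\end{proposition}
\begin{proof}
Assume that $\Gamma\le10$. We show that $\Gamma\ge9$ and that $\bw$ is not $\frac{28}{11}$-free.
If $Q$ occurs, charge 4 for it and lower the cost of each type $C$ by 2.
The types then have a budget of 6.

\emph{Case 1: $Q$ occurs and $E$ does not.}
Every type is charged at least 4, except for a $C$ always adjacent to exactly one $D$, which is charged 1.
So the only types are such a $C$ and a $D$ of cost at most 5.
No $D$ has both neighbours in $\{C,Q\}$, and by the parity rule every $D$ is paired with a $C$.
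Up to reversal, $\br$ is a concatenation of $2211$, $222211$, and $22\,21\,2211$.
The first block would create $(2211)^22$, and the other two give a cube by Lemma~\ref{lem:two}.
So this case does not arise.

\emph{Case 2: $Q$ and $E$ occur.}
The budget excludes $D$, so every type is charged at least 2.
Hence the only types are an $E$ of cost 3 and an $A$ of cost 2, and $\Gamma=9$.
Up to reversal, $\br$ is a concatenation of $X=2211$, $Y=222211$, and $Z=2111$, without $ZZ$.
Every $X$ follows a $Z$, to avoid $(2211)^22$.
The factor $YY$ lies in $(112222)^2112$ and gives exponent $\frac{13}5$.
The factor $ZXZ$ lies in $(22112111)^222$ and gives exponent $\frac{28}{11}$.
One of them occurs, as otherwise $\br$ is a concatenation of $ZY$ and $ZXY$, and Lemma~\ref{lem:two} gives a cube.

\emph{Case 3: $Q$ does not occur.}
By Lemma~\ref{lem:twotypes} there are at least three types.
Suppose that there are exactly three.
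If none costs 2, then two cost 3.
But an $E$ of cost 3 needs an $A$ of the opposite sign, and a $C$ of cost 3 needs a $D$ of the opposite sign, so we get four types.
Thus an $A$ costs 2, and $E$ occurs with the opposite sign.
By Table~\ref{tab:cost} the third type costs at least 4, so this $E$ costs 3.
These $A$'s and $E$'s then form pairs.
The remaining odd segments all have one sign, contrary to the parity rule.

So there are at least four types, and two of them cost 2.
The types are therefore $A$ and $E$ with both signs, $\Gamma=10$, and the odd segments form adjacent pairs $AE$ and $EA$.
If the two orders alternate, then $\br$ is a concatenation of $X=2111\,22\,1112\,11$ and $X2211$, and Lemma~\ref{lem:two} gives a cube.
So, up to reversal, two consecutive pairs read $AE$.
They lie in $211\cdot2111\,2211\,2111\cdot2211=(21121112)^2211$, which gives exponent $\frac{28}{11}$.
\end{proof}

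\subsubsection{The exponents $\frac52$ and $\frac73$}

\begin{proposition}\label{prop:52}
A $\frac52$-free $\bw$ has at least $25$ palindromes.
\end{proposition}
\begin{proof}
Suppose that $\Gamma\le15$.
The odd segments are $A$, $C$, $D$, with costs at least 4, 3, 4.
Five types would cost at least 18, so by Lemma~\ref{lem:twotypes} there are three or four.

\emph{Case 1: three types.}
One type $T$ is alone with its sign.
Every occurrence of the other two types $U,V$ is linked to a $T$ on both sides.
\begin{itemize}
\item If $T$ is an $A$, one of $U,V$ is a $C$ or a $D$. Its arm begins with $2112112$ or $22112112$, and $\Gamma\ge10+4+3$.
\item If $T$ is a $C$, one of $U,V$ is an $A$ or a $C$. Its arm begins with $112221$ or $2112221$. The other costs at least 4, and $\Gamma\ge9+4+3$.
\item If $T$ is a $D$ and one of $U,V$ is an $A$, its arm begins with $1122122$, and $\Gamma\ge11+4+3$.
\end{itemize}
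So $T$ is a $D$, and $U,V$ are a $C$ and a $D$.
By Table~\ref{tab:link}, a $U$ or $V$ with two equal links gives $\Gamma\ge9+4+3$. Hence each has one short and one long link.
No $T$ has two long links, as its arm would begin with $221122$ and give $\Gamma\ge10+4+3$.
By recurrence, the short link is therefore on the same side of every $U$ and $V$.
Up to reversal, $\br$ is a concatenation of $22\,212211$ and $22\,12\,212211$, and Lemma~\ref{lem:two} gives a cube.

\emph{Case 2: four types.}
The minimal costs add up to at least 14, so the total excess over them is at most 1.
By Table~\ref{tab:cost}, every $C$ is adjacent to exactly one $D$, and no $D$ is adjacent to two $C$'s.
Every $A$ has a short link to an $A$, as otherwise its arm begins with $1122$. By~\eqref{eq:f52} it has only one.
This defines disjoint pairs $AA$, $CD$, $DC$.
Unpaired $D$'s would occur with both signs, each with excess at least 1, so there are none.
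All pairs thus begin with the same sign, and exactly two of the three kinds occur.
Up to reversal there are two possibilities.

Suppose that the pairs are $AA$ and $CD$. The links between pairs are determined.
As $\bw$ is not periodic, two consecutive pairs are of the same kind. They lie in
\begin{align*}
12211\cdot2112\,112211\,2112\cdot1122&=(1221121121)^2122\quad\text{or}\\
211\cdot2221\,2211\,2221\cdot22112&=(21122212)^22112.
\end{align*}
These give the exponents $\frac{35}{14}$ and $\frac{34}{13}$, both at least $\frac52$.

Suppose that the pairs are $CD$ and $DC$.
Two consecutive pairs $CD$ lie in $(22112221)^2221$, which gives exponent $\frac{33}{13}>\frac52$.
By symmetry the two orders alternate.
Then $\br$ is a concatenation of $2221\,22\,1222\,11$ and $2221\,221122\,1222\,11$, and Lemma~\ref{lem:two} gives a cube.
\end{proof}

\begin{proposition}\label{prop:73}
A $\frac73$-free $\bw$ has infinitely many palindromes.
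\end{proposition}
\begin{proof}
By~\eqref{eq:rep}, $\br$ avoids $111$ and $212$.
So all factors $\w{00}$ and $\w{11}$ of $\bw$ start at positions of the same parity.
Hence $\bw$ is the image under $\theta:\w0\mapsto\w{01},\ \w1\mapsto\w{10}$ of a bi-infinite word, which is again $\frac73$-free.
By iteration, $\bw$ contains all the palindromes $\theta^{2n}(\w0)$.
\end{proof}

\section{The critical exponent of $\nu(\bp)$ and $\mu(\bp)$}

\begin{theorem}\label{thm:munu}
The word $\nu(\bp)$ is $\frac52^+$-free, and $\mu(\bp)$ is $\frac{28}{11}^+$-free.
\end{theorem}

Let $(h,\kappa)$ be $(h_\nu,\frac32)$ or $(h_\mu,\frac{17}{11})$, and let $\bw=h(\bp)$.
We first bound the overlap of two block boundaries, and then apply Lemma~\ref{lem:marker}.

\subsection{The infinite word $\bp$}

For every $n\ge0$ we have $\bw=h\varphi^n(\bp)$.
We call the block boundaries of this factorization the \emph{cuts of level $n$}, and identify them with the cuts of $\bp$.
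Distances and overlaps are always measured in $\bw$.
Let $a_n,b_n,c_n$ be the lengths of the images of $\w0,\w1,\w2$ under $h\varphi^n$, and put $a_{-1}=c_0$. Then
\[
a_{n+1}=a_n+b_n,\qquad b_{n+1}=b_n+c_n,\qquad c_{n+1}=a_n.
\]
Starting from the columns $n=-1,0$ of Table~\ref{tab:num}, define
\begin{equation}\label{eq:rec}
L_{n+1}=b_n+L_{n-1},\qquad R_{n+1}=a_n+R_{n-1}.
\end{equation}
By induction, $(L_n)_{n\ge0}$ and $(R_n)_{n\ge-1}$ are increasing.
Also $a_n\le b_n+c_n$ for all $n\ge0$.

\begin{table}[htb]
\[
\begin{array}{c|rrrrrr|rrrrrr}
&\multicolumn{6}{c|}{h_\nu}&\multicolumn{6}{c}{h_\mu}\\
n&-1&0&1&2&3&4&-1&0&1&2&3&4\\ \hline
a_n&3&4&7&13&23&40&6&10&15&26&47&83\\
b_n&&3&6&10&17&30&&5&11&21&36&62\\
c_n&&3&4&7&13&23&&6&10&15&26&47\\
L_n&1&3&4&9&14&&6&4&11&15&32&\\
R_n&1&3&5&10&18&&2&6&12&21&38&
\end{array}
\]
\caption{The first values.}\label{tab:num}
\end{table}

\begin{lemma}\label{lem:LR}
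Consider two cuts of level $n\ge0$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that the letters of $\bp$ before them differ. Then $\lambda\le L_n$ if one of these letters is $\w1$, and $\lambda\le L_{n-1}$ if one is $\w2$.
\item Suppose that the letters of $\bp$ after them differ. Then $\rho\le R_n$, and $\rho\le R_{n-1}$ if one of these letters is $\w1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $n=0$ compare the blocks, noting that those of $h_\nu$ begin with $\w1$ and end with $\w0$, while those of $h_\mu$ begin with $\w0$ and end with $\w1$.
Now view two cuts of level $n+1$ as cuts of level $n$.

Preceding letters $\w0,\w1$ become $\w{01},\w{21}$, so $\lambda\le b_n+L_{n-1}=L_{n+1}$.
If one preceding letter is $\w2$, the images end with $\w0$ and $\w1$, so $\lambda\le L_n\le L_{n+1}$.

Following letters $\w0,\w2$ become $\w{01},\w{02}$, because $\w2$ is followed by $\w1$. So $\rho\le a_n+R_{n-1}=R_{n+1}$.
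If one following letter is $\w1$, the images begin with $\w2$ and $\w0$, so $\rho\le R_n\le R_{n+1}$.
\end{proof}

\begin{lemma}\label{lem:ineq}
We have $L_n+R_n\le\kappa a_n$ for $n\ge-1$, and $L_n+R_{n-1}\le\kappa b_n$ for $n\ge0$.
\end{lemma}
\begin{proof}
Table~\ref{tab:num} covers $n\le3$.
It also shows that $\kappa|h\varphi^2(x)|\le(\kappa-1)|h\varphi^4(x)|$ for each letter $x$, and hence for each word $x$.
So for $n\ge2$,
\[
\kappa a_n+a_{n+2}\le\kappa a_{n+2}\qquad\text{and}\qquad\kappa b_n+b_{n+2}\le\kappa b_{n+2}.
\]
When $n$ increases by 2, the sum $L_n+R_n$ increases by $b_{n+1}+a_{n+1}=a_{n+2}$, and $L_n+R_{n-1}$ increases by $b_{n+1}+a_n=b_{n+2}$.
The lemma follows by induction.
\end{proof}

\begin{proposition}\label{prop:overlap}
Two cuts of the same level at distance $P$ have overlap at most $\kappa P$.
\end{proposition}
\begin{proof}
Let $n$ be the level, and let $y$ be the factor of $\bp$ between the cuts.
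We use induction on $|y|$, for all levels at once.

Suppose that the same letter $x$ of $\bp$ precedes both cuts or follows both.
Then $|y|\ge2$, since no letter of $\bp$ is doubled.
Slide the cuts so that they lie just before $x$ if $x\in\{\w0,\w2\}$, and just after $x$ if $x=\w1$.
By the form of $\varphi$, they are now cuts of level $n+1$.
At that level they enclose fewer letters, since $\bp$ avoids $\w{22}$. So the induction hypothesis applies.

Otherwise both parts of Lemma~\ref{lem:LR} apply, and we use Lemma~\ref{lem:ineq}.
\begin{itemize}
\item If $y=\w1$, the overlap is at most $L_n+R_{n-1}\le\kappa b_n=\kappa P$.
\item If $y=\w2$, the next letter is $\w1$. The overlap is at most $L_{n-1}+R_{n-1}\le\kappa a_{n-1}=\kappa P$.
\item Any other $y$ contains $\w0$, or both $\w1$ and $\w2$, so $P\ge a_n$. The overlap is at most $\max(L_{n-1},L_n)+R_n$. This equals $L_n+R_n\le\kappa a_n$, except for $h_\mu$ with $n=0$, where it equals $12<\kappa a_0$.\qedhere
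\end{itemize}
\end{proof}

To prove Theorem~\ref{thm:munu}, it remains to check that Lemma~\ref{lem:marker} applies to any repetition with $N>(1+\kappa)P$.
Proposition~\ref{prop:overlap} then gives the contradiction $N-P\le\kappa P$.

\subsection{The infinite word $\nu(\bp)$}

The word $\w0\bullet\w1$ is a marker, and every factor without it lies in $\w{1100}$.
So a repetition of exponent greater than $\frac52$ contains the marker, and $N\ge2P+1$ as required.

\subsection{The infinite word $\mu(\bp)$}

The word $\w{001}\bullet\w0$ is a marker.
The maximal factors without it are $\w{010110011001}$, $\w{0101001}$, and $\w{01011001}$, which are $\frac52^+$-free.
So a repetition of exponent greater than $\frac{28}{11}$ contains $\w{0010}$, and $P\ge3$.
If $P=3$, it contains $\w{00100}$. This is impossible because every block begins with $\w{01}$.
Hence $P\ge4$ and $N\ge2P+3$, as required.
This completes the proof of Theorem~\ref{thm:munu}.\qed

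\end{document}
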